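\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\let\rho=\varrho
\let\phi=\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Tight Hamilton cycles under localised codegree conditions]
{A short proof of tight Hamiltonicity under localised codegree conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Piga, and Schacht proved that a $3$-uniform hypergraph on $n$ vertices
with minimum vertex degree $\Omega(n^2)$ has a tight Hamilton cycle if every set
of vertices $X$ and every set of pairs $P$ span at least
$(1/4+\eps)|X||P|-o(n^3)$ edges. We give a short, elementary proof of this
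theorem. Its only external ingredient is Chernoff's inequality.

We show directly that almost any two ordered pairs are joined by many tight paths
with exactly seven inner vertices, which makes the uniform Tur\'an density of
$K_4^{(3)-}$ unnecessary. We then exchange leftover vertices for vertices of the
absorbing path and use the released vertices as connections. As a result the proof
needs no separate reservoir and meets no divisibility problem.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a
graph on $n\ge3$ vertices. Much smaller degrees suffice when the edges are spread
evenly over the vertex set. This note concerns the same phenomenon in $3$-uniform
hypergraphs, which we simply call hypergraphs.

Let $H=(V,E)$ be a hypergraph on $n$ vertices. A \emph{walk} is a sequence of
vertices in which any three consecutive ones form an edge, and a (tight)
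\emph{path} is a walk without repeated vertices. A \emph{tight Hamilton cycle} is a
cyclic ordering of $V$ in which any three consecutive vertices form an edge. The
\emph{degree} of a vertex and the \emph{codegree} of a pair count the edges
containing it, and $\delta_1(H)$ is the minimum degree. Pairs are ordered unless
stated otherwise, and a pair $(x,x)$ has codegree zero. The \emph{link} of $v\in V$
is the symmetric set
\[
  L_v=\{(x,y)\in V^2\colon vxy\in E\}\,.
\]

Without further assumptions, tight Hamilton cycles appear at minimum codegree
$(1/2+o(1))n$, by R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRSz}, and at minimum
degree $(5/9+o(1))\binom n2$, by Reiher, R\"odl, Ruci\'nski, Schacht, and
Szemer\'edi~\cite{RRRSS}. We are interested in the following two ways of saying
that the edges are evenly spread.

\begin{dfn}\label{def:dense}
Let $\rho,d>0$. We call $H$ \emph{$(\rho,d)$-pair-dense} if all $X\subseteq V$ and
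$P\subseteq V^2$ satisfy
\[
  e(X,P):=\sum_{v\in X}|L_v\cap P|\ \ge\ d\,|X||P|-\rho n^3\,.
\]
We call $H$ \emph{$(\rho,d)$-cherry-dense} if for all $P,Q\subseteq V^2$ at least
$d|K|-\rho n^3$ members of the set
$K=\{(x,y,z)\colon (x,y)\in P,\ (y,z)\in Q\}$ form edges.
\end{dfn}

Pair-density is the localised codegree condition of~\cite{APS}. It follows from
cherry-density by taking $Q=V\times X$. A weaker notion, in which $P$ ranges only
over product sets, was used by Lenz, Mubayi, and Mycroft~\cite{LMM} to find loose
Hamilton cycles, and Aigner-Horev and Levy~\cite{AHL} found tight Hamilton cycles
in cherry-dense hypergraphs of linear minimum codegree. For pair-density,
Ara\'ujo, Piga, and Schacht~\cite{APS} discovered an obstruction at $d=1/4$.

\begin{example}[\cite{APS}]\label{ex}
Colour the unordered pairs of $n-2$ vertices red or blue, uniformly and
independently, and let the monochromatic triangles be the edges. Add one vertex
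whose link is the red graph and one whose link is the blue graph. Every edge now
has a colour, and edges sharing a pair have the same colour, so no tight cycle
visits both new vertices. For fixed $\rho>0$, with high probability this hypergraph
is $(\rho,1/4)$-pair-dense and has minimum degree $(1/4-o(1))\binom n2$.
\end{example}

Their main theorem matches this example, and our aim is to reprove it.

\begin{theorem}[Ara\'ujo, Piga \& Schacht]\label{thm:main}
Given $\eps>0$, there are $\rho>0$ and $n_0$ for which the following holds. If $H$
is a $(\rho,1/4+\eps)$-pair-dense hypergraph with $n\ge n_0$ vertices and
$\delta_1(H)\ge\eps\binom n2$, then $H$ has a tight Hamilton cycle.
\end{theorem}

A change in one step also gives the second theorem of~\cite{APS}, which is due
independently to Gan and Han~\cite{GH}.

\begin{theorem}\label{thm:cherry}
Given $d,\delta>0$, there are $\rho>0$ and $n_0$ for which the following holds. If
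$H$ is a $(\rho,d)$-cherry-dense hypergraph with $n\ge n_0$ vertices and
$\delta_1(H)\ge\delta\binom n2$, then $H$ has a tight Hamilton cycle.
\end{theorem}

We know of no proof of Theorem~\ref{thm:main} other than the original one. The
recent results of Chen, Han, and Liu~\cite{CHL}, of Lin, Wang, and Zhou~\cite{LWZ},
and of Shu~\cite{Shu} concern the weaker density notion of~\cite{LMM} and require
stronger degree conditions. The original proof relies twice on the theorem that
$K_4^{(3)-}$ has uniform Tur\'an density $1/4$, which was established with flag
algebras in~\cite{GKV} and with hypergraph regularity in~\cite{RRS}. It is used once
to reverse the orientation of pairs, and once to find blow-ups of a tight $8$-cycle
that correct the number of leftover vertices modulo~$3$. The proof also needs a
random reservoir, supersaturation, and absorbers built on $K^{(3)}_{3,3,3}$. Two
changes remove all of these ingredients.

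First, to connect two pairs we make the pairs reachable from either end regular on
\emph{one and the same} set $B\times C$. The link of a typical vertex then supplies
a connection with the correct orientation and of fixed length. The use of a regular
pair together with the AM--GM inequality comes from~\cite[Section~5]{APS}, where
the two ends are treated on different regular pairs and the orientation is lost.

Second, our absorbing path never grows. Leftover vertices replace some of its
vertices, and the released vertices fill the gaps between the other paths. The
exchange takes place in five-vertex paths, as in~\cite{RRRSS,APS}. The idea of
completing an embedding with vertices released in this way is the switching
technique of B\"ottcher, Montgomery, Parczyk, and Person~\cite{BMPP} for randomly
perturbed graphs (see also~\cite{Parczyk}). A different reduction of Hamiltonicity
to a connecting property in uniformly dense hypergraphs is due to Han, Shu, and
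Wang~\cite{HSW}.

Section~\ref{sec:method} states three lemmas and derives Theorem~\ref{thm:main}
from them. After the preliminaries in Section~\ref{sec:prelim}, the lemmas are
proved in Sections~\ref{sec:cover}--\ref{sec:absorb}. Section~\ref{sec:cherry}
treats Theorem~\ref{thm:cherry}, and Section~\ref{sec:remarks} comments on the
constants.

\section{Absorption Method}\label{sec:method}

We use a variant of the Absorption Method of~\cite{RRSz}. Decreasing $\eps$ only
strengthens Theorem~\ref{thm:main}, so we fix $\eps\in(0,1/2)$ and put
\[
  \beta=\eps^2/16\,.
\]
Throughout, $H=(V,E)$ has $n$ vertices, \emph{$\rho$ is sufficiently small and $n$
is sufficiently large} in terms of the other constants in the statement at hand. As
in~\cite{APS}, we only connect pairs that can be extended in many ways.

\begin{dfn}\label{def:conn}
A pair $(x,y)$ is \emph{connectable} if each of $xy$ and $yx$ is the beginning of at
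least $2\beta n^2$ walks on four vertices. A path is \emph{connectable} if its first
two vertices and its last two vertices form connectable pairs.

A \emph{connector} from $(x,y)$ to $(x',y')$ is a tuple $(w_1,\dots,w_7)\in V^7$
such that $xyw_1\dots w_7x'y'$ is a walk. We call $H$ \emph{$\alpha$-connected} if
there are at least $\alpha n^7$ connectors from any connectable pair to any
connectable pair.
\end{dfn}

The first lemma lets us cover most vertices greedily by short paths.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $M\ge2$ be an integer and let $H$ be $(\rho,\eps)$-pair-dense. Every
$U\subseteq V$ with $|U|\ge n/M$ contains a connectable path on $\ell$ vertices for
each $\ell$ with $3\le\ell\le2M$.
\end{lemma}

The constant $1/4$ is needed only for the second lemma.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
There is $\alpha=\alpha(\eps)>0$ such that every $(\rho,1/4+\eps)$-pair-dense
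hypergraph is $\alpha$-connected.
\end{lemma}

The third lemma turns arbitrary leftover vertices into connectors between
prescribed pairs.

\begin{lemma}[Absorbing Path Lemma]\label{lem:absorb}
For every $\alpha\in(0,1)$ there is $\gamma=\gamma(\eps,\alpha)>0$ such that every
$\alpha$-connected, $(\rho,\eps)$-pair-dense hypergraph $H$ with
$\delta_1(H)\ge\eps\binom n2$ contains a connectable path $A$ on at most $n/2$
vertices with the following property.

Let $k\le\gamma n$, let $p_1,q_1,\dots,p_k,q_k$ be connectable pairs, and let
$U\subseteq V\setminus V(A)$ have exactly $7k$ vertices. Then $V(A)\cup U$ can be
partitioned into a path $A'$ with the same first and last pair as $A$ and connectors
$W_1,\dots,W_k$, each on seven distinct vertices, where $W_i$ leads from $p_i$
to~$q_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha$ from Lemma~\ref{lem:connect} and $\gamma$ from
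Lemma~\ref{lem:absorb}, and set $M=\lceil1/\gamma\rceil+10$. Choose $\rho$ small
and $n_0$ large enough for all three lemmas. The given hypergraph $H$ is
$\alpha$-connected and $(\rho,\eps)$-pair-dense, so Lemma~\ref{lem:absorb} provides
a path $A_1=A$. Define integers $k$ and $r$ by
\[
  n-|V(A)|-7=(k-1)M+r\,,\qquad 0\le r<M\,.
\]
Since $|V(A)|\le n/2$ and $n$ is large, we have $2\le k\le\gamma n$ and
$7k\ge n/M$.

We choose disjoint connectable paths $A_2,\dots,A_k$ outside $A$ one after another,
where $A_2$ has $M-7+r$ vertices and the others have $M-7$ vertices each. These
sizes add up to $n-|V(A)|-7k$. Hence at least $7k\ge n/M$ vertices are unused at
every stage, and Lemma~\ref{lem:cover} supplies the next path. In the end the set
$U$ of unused vertices has size exactly $7k$.

Let $p_i$ be the last pair of $A_i$ and let $q_i$ be the first pair of $A_{i+1}$,
with indices modulo~$k$. For the path $A'$ and the connectors $W_i$ given by
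Lemma~\ref{lem:absorb},
\[
  A'\,W_1\,A_2\,W_2\,\dots\,A_k\,W_k
\]
is a tight Hamilton cycle.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

We begin with two immediate consequences of pair-density. The first also appears
in~\cite{APS}.

\begin{lemma}\label{lem:typical}
Let $H$ be $(\rho,d)$-pair-dense and $P\subseteq V^2$. All but at most
$\sqrt\rho\,n$ vertices $v$ satisfy $|L_v\cap P|\ge d|P|-\sqrt\rho\,n^2$.
\end{lemma}

\begin{proof}
The set $X$ of the other vertices satisfies
$d|X||P|-\rho n^3\le e(X,P)\le|X|(d|P|-\sqrt\rho\,n^2)$.
\end{proof}

\begin{lemma}\label{lem:most}
If $H$ is $(\rho,\eps)$-pair-dense, then all but at most $\sqrt\rho\,n^2$ pairs are
connectable.
\end{lemma}

\begin{proof}
Let $S$ be the set of pairs of codegree less than $\eps n/2$. From
$\eps n|S|-\rho n^3\le e(V,S)\le\eps n|S|/2$ we get $|S|\le2\rho n^2/\eps$. So the
set $Z$ of vertices $y$ with $(y,u)\in S$ for at least $\eps n/4$ vertices $u$ has
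size at most $8\rho n/\eps^2$.

Let $(x,y)\notin S$ and $x,y\notin Z$. There are at least $\eps n/4$ vertices $u$
with $xyu\in E$ and $(y,u)\notin S$. Thus $xy$ begins at least
$(\eps n/4)(\eps n/2)=2\beta n^2$ walks on four vertices, and so does $yx$. At most
$|S|+2n|Z|\le18\rho n^2/\eps^2\le\sqrt\rho\,n^2$ pairs remain.
\end{proof}

A \emph{box} is a nonempty set $R=B\times C\subseteq V^2$. For $S\subseteq V^2$ we
write $d_S(R)=|S\cap R|/|R|$. The next lemma finds one box on which two given sets
of pairs are both regular. Its proof is a one-step form of Szemer\'edi's energy
increment argument~\cite{Sz}.

\begin{lemma}\label{lem:box}
Let $\eta>0$ and $P,Q\subseteq V^2$. Every box $R_0$ contains a box $R=B\times C$
with $|R|\ge e^{-4/\eta^2}|R_0|$ such that for $S\in\{P,Q\}$ and all $X\subseteq B$
and $Y\subseteq C$ we have
\begin{equation}\label{eq:reg}
  |S\cap(X\times Y)|\le d_S(R)\,|X||Y|+\eta|R|\,.
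\end{equation}
\end{lemma}

\begin{proof}
Choose a box $R=B\times C\subseteq R_0$ maximising
\[
  \phi(R)=d_P(R)^2+d_Q(R)^2+\tfrac12\eta^2\ln|R|\,.
\]
The bound on $|R|$ follows from $\phi(R)\ge\phi(R_0)$. Nonempty sets $X\subseteq B$
and $Y\subseteq C$ cut $R$ into at most four boxes $R_i$, where $R_1=X\times Y$. Put
$\lambda_i=|R_i|/|R|$, so that $\sum_i\lambda_id_S(R_i)=d_S(R)$. Averaging the
inequalities $\phi(R_i)\le\phi(R)$ with the weights $\lambda_i$ gives
\[
  \sum_{S=P,Q}\sum_i\lambda_i\bigl(d_S(R_i)-d_S(R)\bigr)^2
  \le\tfrac12\eta^2\sum_i\lambda_i\ln\frac1{\lambda_i}
  \le\tfrac12\eta^2\ln4\le\eta^2\,.
\]
Hence $\lambda_1|d_S(R_1)-d_S(R)|\le\sqrt{\lambda_1}\,\eta\le\eta$, which
implies~\eqref{eq:reg}.
\end{proof}

\section{Almost covering}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
At least $\eps|U|^3-\rho n^3$ triples in $U^3$ form edges. By Lemma~\ref{lem:most},
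at most $3\sqrt\rho\,n^3$ of them contain a pair that is not connectable. So $U$
spans at least $\eps n^3/(12M^3)>Mn^2$ edges all of whose pairs are connectable, and
we keep only these.

While some unordered pair lies in at least one but fewer than $2M$ remaining edges,
delete those edges. No pair is treated twice, so at most $Mn^2$ edges are deleted
and some edge survives. Every pair in a surviving edge lies in at least $2M$
surviving edges. We can therefore extend a surviving edge, one vertex at a time, to
a path of surviving edges on $\ell$ vertices. This path is connectable.
\end{proof}

\section{Connecting Lemma}\label{sec:connect}

We shall join connectable pairs $(x,y)$ and $(x',y')$ by walks of the form
\begin{equation}\label{eq:walk}
  x\,y\ \ u\ \ b\,c\ \ z\ \ b'c'\ \ u'\ \ x'y'\,,
\end{equation}
where $(b,c)$ and $(b',c')$ lie in a common box. The five middle vertices form a
walk exactly if $(b,c)$, $(b',c)$, and $(b',c')$ belong to $L_z$.

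\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Set
\[
  \kappa=\frac{\eps\beta}4\,,\qquad \eta=\frac{\eps\kappa}4\,,\qquad
  \mu=\beta^2e^{-4/\eta^2}\,,\qquad \alpha=2\kappa^2\eta^3\mu^2\,,
\]
and assume $\sqrt\rho\le\eta\mu$. Let $(x,y)$ and $(x',y')$ be connectable.

\smallskip
\noindent\emph{Step 1: a common box.}
Let $B_0$ be the set of vertices $b$ such that $xyub$ is a walk for at least
$\beta n$ vertices $u$. Let $C_0$ be the set of vertices $c$ such that $cu'x'y'$ is
a walk for at least $\beta n$ vertices $u'$. Connectability gives
$2\beta n^2\le|B_0|n+\beta n^2$, so $|B_0|\ge\beta n$, and likewise
$|C_0|\ge\beta n$. Define
\begin{align*}
  P&=\{(b,c)\colon xyubc\text{ is a walk for at least $2\kappa n$ vertices }u\}\,,\\
  Q&=\{(b,c)\colon bcu'x'y'\text{ is a walk for at least $2\kappa n$ vertices }u'\}\,.
\end{align*}
Lemma~\ref{lem:box} yields a box $R=B\times C\subseteq B_0\times C_0$ of size
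$m\ge\mu n^2$ that satisfies~\eqref{eq:reg}. From now on $P$ and $Q$ denote their
intersections with $R$.

There are at least $\beta n|B|$ pairs $(u,b)$ such that $b\in B$ and $xyub$ is a
walk. Pair-density, applied to these pairs and the set $C$, shows that the number of
walks $xyubc$ with $(b,c)\in R$ is at least $\eps\beta nm-\rho n^3\ge3\kappa nm$.
This number is also at most $|P|n+2\kappa nm$. The same argument applies to $Q$ with
the roles of $B$ and $C$ exchanged, so
\begin{equation}\label{eq:PQ}
  |P|\ge\kappa m\qquad\text{and}\qquad|Q|\ge\kappa m\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: the middle edge.}
For $z\in V$ put
\begin{align*}
  Y_z&=\{c\in C\colon (b,c)\in P\cap L_z\text{ for at least $\eta|B|$ vertices }b\}\,,\\
  X_z&=\{b'\in B\colon (b',c')\in Q\cap L_z\text{ for at least $\eta|C|$ vertices }c'\}\,.
\end{align*}
Call $(c,z,b')$ a \emph{bridge} if $c\in Y_z$, $b'\in X_z$, and $czb'\in E$.
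Choosing first $b$ and $c'$ and then $u$ and $u'$, we see that
\begin{equation}\label{eq:bridge}
  \text{every bridge extends to at least $\eta^2m(2\kappa n)^2$ walks of the
  form~\eqref{eq:walk}.}
\end{equation}

\smallskip
\noindent\emph{Step 3: counting bridges.}
By Lemma~\ref{lem:typical} and~\eqref{eq:PQ}, at least $n/2$ vertices $z$ satisfy
\begin{equation}\label{eq:z}
  |S\cap L_z|\ge\bigl(\tfrac14+\eps\bigr)|S|-\eta m\ge\tfrac14|S|+3\eta m
  \qquad\text{for both }S\in\{P,Q\}\,.
\end{equation}
Fix such a vertex $z$, and write $|X_z|=s|B|$ and $|Y_z|=t|C|$. Since
\[
  (1-s)t\cdot s(1-t)\le\tfrac1{16}\,,
\]
one of the sets $(B\setminus X_z)\times Y_z$ and $X_z\times(C\setminus Y_z)$ has
size at most $m/4$.

Suppose it is the first. By~\eqref{eq:reg}, it contains at most $|P|/4+\eta m$ pairs
of $P$. By the definition of $Y_z$, at most $\eta m$ pairs of $P\cap L_z$ lie
outside $B\times Y_z$. So~\eqref{eq:z} leaves at least $\eta m$ pairs of $P\cap L_z$
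in $X_z\times Y_z$. If it is the second, then it contains at most $|Q|/4+\eta m$
pairs of $Q$, and at most $\eta m$ pairs of $Q\cap L_z$ lie outside $X_z\times C$.
This leaves at least $\eta m$ pairs of $Q\cap L_z$ in $X_z\times Y_z$.

In either case $z$ is the middle vertex of at least $\eta m$ bridges.
By~\eqref{eq:bridge}, the number of connectors from $(x,y)$ to $(x',y')$ is at least
\[
  \frac n2\cdot\eta m\cdot\eta^2m(2\kappa n)^2\ge\alpha n^7\,.\qedhere
\]
\end{proof}

\section{Absorbing path}\label{sec:absorb}

In this section $H$ satisfies the assumptions of Lemma~\ref{lem:absorb}, and
\[
  \xi=\frac\alpha6\Bigl(\frac{\eps^2}8\Bigr)^{28}.
\]
An absorber will store one connector, in such a way that each of its seven vertices
can be released in exchange for a leftover vertex.

\begin{dfn}\label{def:absorber}
A \emph{switch} is a connectable path $abwcd$ on five vertices. Its \emph{centre} is
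$w$, and it \emph{accepts} a vertex $v$ if $abvcd$ is a walk. An \emph{absorber} is a
sequence of seven disjoint switches, regarded as an element of $V^{35}$.

A \emph{task} is a tuple $(p,q,v_1,\dots,v_7)$ consisting of two connectable pairs
and seven vertices. An absorber \emph{serves} this task if its centres, in their
order, form a connector from $p$ to $q$ and its $i$-th switch accepts $v_i$ for
every $i$.
\end{dfn}

\begin{lemma}\label{lem:count}
Every task is served by at least $2\xi n^{35}$ absorbers.
\end{lemma}

\begin{proof}
For $v\in V$ let $G_v$ be the set of connectable pairs in $L_v$. The degree
condition and Lemma~\ref{lem:most} give $|G_v|\ge\eps n^2/2$. Call $w$ a
\emph{partner} of $v$ if $|L_w\cap G_v|\ge\eps^2n^2/4$. By Lemma~\ref{lem:typical},
all but at most $\sqrt\rho\,n$ vertices are partners of $v$.

For a partner $w$, the symmetric set $L_w\cap G_v$ is a graph with at least
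$\eps^2n^2/8$ edges, so it has a nonempty subgraph of minimum degree at least
$\eps^2n/8$. Hence there are at least $(\eps^2n/8)^4$ tuples $(a,b,c,d)$ such that
$ab$, $bc$, and $cd$ are edges of this graph. For each of them, $abwcd$ and $abvcd$
are walks in $H$, and $(a,b)$ and $(c,d)$ are connectable.

Now let $(p,q,v_1,\dots,v_7)$ be a task. There are at least
$(\alpha-7\sqrt\rho)n^7\ge\alpha n^7/2$ connectors $(w_1,\dots,w_7)$ from $p$ to $q$
in which every $w_i$ is a partner of $v_i$. Choosing a tuple $(a,b,c,d)$ as above
for each $i$ gives at least $3\xi n^{35}$ elements of $V^{35}$. Only $O(n^{34})$ of
them repeat a vertex, and the others are absorbers serving the task.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Put $\gamma=\xi^2/7000$ and $t=\lfloor\xi n/3000\rfloor$. Starting with the empty
path, we build $A$ in $t$ rounds. In each round we pick an element of $V^{35}$
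uniformly at random. If it is an absorber disjoint from the current path, then we
\emph{keep} it and append its seven switches one by one, joining each to the path
built so far (if that is nonempty) by a connector on seven new vertices. Otherwise
we do nothing.

A round uses at most $7(5+7)=84$ vertices, so at most $84t\le n/2$ vertices are ever
used. The required connectors exist because $H$ is $\alpha$-connected, while at most
$(21+7\cdot84t)n^6<\alpha n^7$ tuples in $V^7$ repeat a vertex or meet the current
path or absorber.

Fix a task. Whatever happened in earlier rounds, Lemma~\ref{lem:count} shows that
the next round keeps an absorber serving this task with probability at least
$2\xi-35\cdot84t/n\ge\xi$. The number of kept absorbers serving it therefore
stochastically dominates a binomial variable $N$ with parameters $t$ and $\xi$.
Chernoff's inequality~\cite[Theorem~2.1]{JLR} states that
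$\mathbb P(N\le\xi t/2)\le e^{-\xi t/8}$. There are at most $n^{11}$ tasks, so in
some outcome every task is served by at least $\xi t/2\ge\gamma n$ kept absorbers.
Fix such an outcome. Tasks exist by Lemma~\ref{lem:most}, so the resulting path $A$
is nonempty. It begins and ends with a switch and is thus connectable.

Let $k$, the pairs $p_i$ and $q_i$, and the set $U$ be as in the lemma. Split $U$
into $k$ tuples of seven vertices, and combine the $i$-th tuple with $p_i$ and $q_i$
to a task. As $k\le\gamma n$, we can assign distinct kept absorbers to these $k$
tasks, each serving its task. In every assigned absorber, replace the seven centres
by the corresponding vertices of $U$. An edge of $A$ through a centre lies inside
the switch of that centre, so these replacements do not interfere with each other.
They turn $A$ into a path $A'$ with the same first and last pair. The centres
released from the $i$-th absorber form the connector $W_i$.
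\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:cherry}}\label{sec:cherry}

Let $\eps=\min\{d,\delta,1/3\}$. Then $H$ is $(\rho,\eps)$-cherry-dense, and hence
$(\rho,\eps)$-pair-dense, and $\delta_1(H)\ge\eps\binom n2$. By the argument in
Section~\ref{sec:method}, it suffices to show that $H$ is $\alpha$-connected for
some $\alpha=\alpha(\eps)>0$. Steps~1 and~2 in Section~\ref{sec:connect} use only
$(\rho,\eps)$-pair-density, so it remains to count bridges.

By Lemma~\ref{lem:typical} and~\eqref{eq:PQ}, at least $n/2$ vertices $z$ satisfy
$|P\cap L_z|\ge3\eta m$ and $|Q\cap L_z|\ge3\eta m$. Since
$|P\cap L_z|\le|B||Y_z|+\eta m$, these vertices have $|Y_z|\ge2\eta|C|$, and
likewise $|X_z|\ge2\eta|B|$. Cherry-density, applied to $\{(c,z)\colon c\in Y_z\}$
and $\{(z,b')\colon b'\in X_z\}$, shows that the number of bridges is at least
\[
  \eps\sum_{z\in V}|X_z||Y_z|-\rho n^3\ge2\eps\eta^2mn-\rho n^3\ge\eps\eta^2mn\,.
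\]
By~\eqref{eq:bridge} we may take $\alpha=4\eps\kappa^2\eta^4\mu^2$.\qed

\section{Concluding remarks}\label{sec:remarks}

The threshold $1/4$ enters the proof only through the inequality
$s(1-s)t(1-t)\le1/16$ in Step~3. Example~\ref{ex} corresponds to the case of
equality. If $P$ is the red graph and $Q$ is the blue graph, then $Y_z$ and $X_z$
are essentially the red and the blue neighbourhood of $z$, and no edge of $L_z$ runs
between these neighbourhoods.

All constants in the proof are explicit, and the only loss that is not polynomial
occurs in Lemma~\ref{lem:box}. Since $\eta=\eps^4/256$, Theorem~\ref{thm:main} holds
for $\eps<1/2$ with $1/\rho$ and $n_0$ at most $\exp(O(\eps^{-8}))$. We have not
tried to optimise this bound, and we do not know whether $\rho$ can be taken
polynomial in $\eps$.

\begin{thebibliography}{99}

\bibitem{AHL}
E.~Aigner-Horev and G.~Levy,
\emph{Tight Hamilton cycles in cherry-quasirandom $3$-uniform hypergraphs},
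Combin. Probab. Comput. \textbf{30} (2021), 412--443.

\bibitem{APS}
P.~Ara\'ujo, S.~Piga, and M.~Schacht,
\emph{Localized codegree conditions for tight Hamilton cycles in $3$-uniform
hypergraphs}, SIAM J. Discrete Math. \textbf{36} (2022), 147--169;
arXiv:2005.11942.

\bibitem{BMPP}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person,
\emph{Embedding spanning bounded degree graphs in randomly perturbed graphs},
Mathematika \textbf{66} (2020), 422--447.

\bibitem{CHL}
Y.~Chen, J.~Han, and X.~Liu,
\emph{Tight Hamiltonian cycles in uniformly dense $3$-graphs},
arXiv:2608.14338 (2026).

\bibitem{Dirac}
G.~A.~Dirac, \emph{Some theorems on abstract graphs},
Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{GH}
L.~Gan and J.~Han, \emph{Hamiltonicity in cherry-quasirandom $3$-graphs},
European J. Combin. \textbf{102} (2022); arXiv:2004.12518.

\bibitem{GKV}
R.~Glebov, D.~Kr\'al', and J.~Volec,
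\emph{A problem of Erd\H{o}s and S\'os on $3$-graphs},
Israel J. Math. \textbf{211} (2016), 349--366.

\bibitem{HSW}
J.~Han, X.~Shu, and G.~Wang,
\emph{Non-linear Hamilton cycles in linear quasi-random hypergraphs},
Proc. ACM-SIAM Symposium on Discrete Algorithms (SODA), 2021.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs},
Wiley-Interscience, New York, 2000.

\bibitem{LMM}
J.~Lenz, D.~Mubayi, and R.~Mycroft,
\emph{Hamilton cycles in quasirandom hypergraphs},
Random Structures Algorithms \textbf{49} (2016), 363--378.

\bibitem{LWZ}
H.~Lin, G.~Wang, and W.~Zhou,
\emph{Sharp diagonal thresholds for tight Hamilton cycles in uniformly dense
$3$-graphs}, arXiv:2607.23748 (2026).

\bibitem{Parczyk}
O.~Parczyk, \emph{$2$-universality in randomly perturbed graphs},
European J. Combin. \textbf{87} (2020); arXiv:1902.01823.

\bibitem{RRRSS}
C.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht, and E.~Szemer\'edi,
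\emph{Minimum vertex degree condition for tight Hamiltonian cycles in $3$-uniform
hypergraphs}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 409--439.

\bibitem{RRS}
C.~Reiher, V.~R\"odl, and M.~Schacht,
\emph{On a Tur\'an problem in weakly quasirandom $3$-uniform hypergraphs},
J. Eur. Math. Soc. \textbf{20} (2018), 1139--1159.

\bibitem{RRSz}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi,
\emph{A Dirac-type theorem for $3$-uniform hypergraphs},
Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Shu}
X.~Shu, \emph{Tight Hamilton cycles in linearly quasirandom $3$-graphs},
arXiv:2607.21568 (2026).

\bibitem{Sz}
E.~Szemer\'edi, \emph{Regular partitions of graphs},
Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976),
CNRS, Paris, 1978, 399--401.

\end{thebibliography}

\end{document}
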